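\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}

\title[Convolutions of algebraic morphisms -- a direct proof]
{On singularity properties of convolutions of algebraic morphisms
-- a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05 (primary), 14E15, 14L10 (secondary).}

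\begin{document}

\begin{abstract}
Let $\varphi:X\to G$ be a morphism from a smooth variety to a connected
algebraic group in characteristic zero, and suppose that every geometric
component of $X$ dominates $G$. Glazer and Hendel proved that for all large
$n$ the map $(x_1,\ldots,x_n)\mapsto\varphi(x_1)\cdots\varphi(x_n)$ is flat
and its fibers are reduced with rational singularities. We give a short
algebraic proof, which uses no local fields, measures or jet schemes. The
natural volume form on a fiber can be written in $n$ ways, each with a single
Jacobian in the denominator. Along a divisor on a resolution we choose the
Jacobian that vanishes least, and a pigeonhole argument shows that the other
$n-1$ factors cancel the pole. The proof gives an explicit bound on $n$, and
hence also the version of the theorem for families.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

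Let $K$ be a field of characteristic $0$. This paper concerns the following
operation, which was proposed by Aizenbud and Avni and studied by Glazer and
Hendel in \cite{GH19,GH21}.

\begin{defn}
The \emph{convolution} of morphisms $\varphi_i:X_i\to G$, $1\le i\le n$, from
$K$-varieties to an algebraic $K$-group is
\[
\varphi_1*\cdots*\varphi_n:X_1\times\cdots\times X_n\to G,\qquad
(x_1,\ldots,x_n)\mapsto\varphi_1(x_1)\cdots\varphi_n(x_n).
\]
When all the $\varphi_i$ equal $\varphi$, it is denoted by $\varphi^{*n}$.
\end{defn}

Like its namesake in analysis, this operation makes singularities milder. It
need not remove them: for $\varphi(x)=x^2$ on the additive group, the fiber of
$\varphi^{*n}$ over $0$ is a singular quadric for every $n$. The appropriate
weakening of smoothness comes from \cite{AA16}.

\begin{defn}
A morphism of smooth $K$-varieties is \emph{(FRS)} if it is flat and all its
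fibers are reduced with rational singularities (see
Section~\ref{subsec:rational}).
\end{defn}

The main theorem of \cite{GH21} says that high convolution powers of a dominant
morphism are (FRS). The statement is algebraic, but the proofs we know of
\cite{GH21,GHS26} go through the densities of pushforward measures over local
fields.

\begin{question}
Can one see directly on the fibers of $\varphi^{*n}$ that their singularities
are rational?
\end{question}

We show that one can, by computing the order of a single differential form.

\subsection{Main results}

Following \cite{GH19}, call $\varphi:X\to G$ \emph{strongly dominant} if every
irreducible component of $X_{\overline K}$ dominates $G_{\overline K}$. Our goal
is a new proof of the following theorem.

\begin{thmx}[{\cite[Theorem A]{GH21}}]\label{thm:A}
If $\varphi:X\to G$ is a strongly dominant morphism from a smooth $K$-variety to
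a connected algebraic $K$-group, then $\varphi^{*n}$ is (FRS) for all
sufficiently large $n$.
\end{thmx}

The number of factors is controlled by the vanishing of the Jacobian of
$\varphi$.

\begin{defn}
Let $\omega_G$ be a non-zero left-invariant top form on $G$. For a morphism
$\varphi:X\to G$ with $X$ smooth, set
\[
\mu(\varphi):=\sup_{x\in X(\overline K)}\ord_x(\varphi^*\omega_G),
\]
where $\ord_x$ is the least order of vanishing at $x$ of a coefficient of the
form.
\end{defn}

This number is finite when $\varphi$ is strongly dominant
(Lemma~\ref{lem:mu}). Theorem~\ref{thm:A} is therefore a special case of the
next statement.

\begin{thmx}\label{thm:B}
Let $G$ be a connected algebraic $K$-group and let $m\ge\dim G$ be a positive
integer. Let $\varphi_i:X_i\to G$, $1\le i\le n$, be morphisms from smooth
$K$-varieties with $\mu(\varphi_i)\le m$. If $n\ge m+2$, then
$\varphi_1*\cdots*\varphi_n$ is (FRS).
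\end{thmx}

The number $m+2$ cannot be lowered (Example~\ref{ex:fermat}). Since $\mu$ is
bounded in families, we also recover the uniform version of
Theorem~\ref{thm:A}.

\begin{thmx}[{\cite[Theorem C]{GH21}}]\label{thm:C}
Let $G$ be as above, $Y$ a $K$-variety, $\widetilde X$ a separated $Y$-scheme of
finite type, and $\widetilde\varphi:\widetilde X\to G\times Y$ a $Y$-morphism.
Let $Y'$ be the set of $y\in Y$ for which $\widetilde X_y$ is smooth and
$\widetilde\varphi_y$ is strongly dominant.
\begin{enumerate}
\item $Y'$ is constructible.
\item There is an $N$ such that
$\widetilde\varphi_{y_1}*\cdots*\widetilde\varphi_{y_n}$ is (FRS) whenever
$n>N$ and $y_1,\ldots,y_n$ are points of $Y'$ with values in a field extension
of $K$.
\end{enumerate}
\end{thmx}

\subsection{Further discussion of the main results}

\subsubsection{Earlier proofs}
Theorem~\ref{thm:A} was proved for vector groups in \cite{GH19} and in general in
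\cite{GH21}. The proof in \cite{GH21} first reduces to $K=\mathbb Q$. It then
uses motivic integration to show that certain pushforward measures have
$L^{1+\epsilon}$ density, uniformly in the local field. It concludes with
harmonic analysis on compact groups and the analytic characterization of the
(FRS) property \cite[Theorem 3.4]{AA16}.

The simplest earlier proof that we know of, and the work closest to ours, is due
to Glazer, Hendel and Sodin \cite[Theorem 1.1 and Section 1.2.4]{GHS26}. It is
stated over number fields, avoids motivic integration, and has four steps:
\begin{enumerate}
\item By embedded resolution, the Jacobian ideal $\mathcal J_\varphi$ has
positive log canonical threshold.
\item Pushforwards of smooth compactly supported measures have $L^{1+\epsilon}$
density for $\epsilon<\lct(\mathcal J_\varphi)$.
\item By Young's inequality on locally compact groups, their high convolution
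powers have bounded density.
\item Bounded density implies (FRS), by an Archimedean version of the analytic
characterization.
\end{enumerate}
The idea that the Jacobian governs the number of convolutions is theirs. Their
bound for convolution powers, $\lfloor1/\lct(\mathcal J_\varphi)\rfloor+2$, is at
least as good as ours. What is new here is the proof.

\subsubsection{The present proof}
We use none of these four steps. A fiber $Z$ of the convolution is a normal local
complete intersection, by the dimension count of \cite[Theorem B]{GH21}, which we
repeat in a few lines. Locally $Z$ carries the classical Gelfand--Leray form
$\sigma$, the form that is integrated in \cite{AA16}. It remains to show that
$\sigma$ has no pole along any divisor $E$ on a resolution of $Z$. This follows
from two observations.
\begin{enumerate}
\item For \emph{each} $i$, the form $\sigma$ has an expression whose denominator
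is a Jacobian minor $J_i$ of $\varphi_i$, and whose numerator contains the volume
forms of all the $X_j$ with $j\neq i$ (Proposition~\ref{prop:fiber}). This is the
only use of the group law.
\item Along $E$, the volume form of $X_j$ is a logarithmic form times a function
of order at least $\ord_E(J_j)/m$ (Lemma~\ref{lem:key}).
\end{enumerate}
A product of logarithmic forms has at most a simple pole. So if $i$ minimizes
$\ord_E(J_i)$, then $m+1$ other factors outweigh the denominator.

Apart from basic algebraic geometry, the only outside inputs are the existence of
a resolution of $Z$ and Kempf's textbook description of rational singularities by
top forms. Both already underlie the analytic characterization in \cite{AA16}. We
need no normal crossings condition on the resolution.

Lemma~\ref{lem:key} is a valuative form of the classical inequality
$\lct\ge1/\mathrm{mult}$ (see \cite{Sko72} and \cite[Section 8]{Kol97}). Its
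proof passes through successive derivatives, a device familiar from estimates of
van der Corput type. For a different link between Jacobian ideals and rational
singularities, in the case of hypersurfaces, see \cite{CKM}. The integrability
theorems for motivic functions in \cite{GH21} are bypassed here, and we do not
reprove them.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} recalls Kempf's criterion and shows that $\mu(\varphi)$
is finite. Sections~\ref{sec:conv} and~\ref{sec:estimate} contain the two
observations above. Section~\ref{sec:proof} deduces the main results.

\subsection{Conventions}
\begin{itemize}
\item Varieties may be reducible. The group $G$ is connected, not necessarily
affine, and $d:=\dim G$.
\item A \emph{chart} of a smooth variety is an affine open subset $U$ with
functions $t_1,\ldots,t_r$ whose differentials form a basis of $\Omega^1_U$. We
write $\partial_1,\ldots,\partial_r$ for the dual derivations and put
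$\omega_U:=dt_1\wedge\cdots\wedge dt_r$. Derivatives of functions and
coefficients of forms refer to these coordinates.
\item Functions and forms keep their names when pulled back along an evident map.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Rational singularities}\label{subsec:rational}

A variety $Z$ has \emph{rational singularities} if $\cO_Z\to R\pi_*\cO_W$ is a
quasi-isomorphism for every resolution $\pi:W\to Z$. This condition is local on
$Z$. By flat base change, it holds for $Z$ once it holds for $Z_L$ for some field
extension $L/K$.

For a normal variety $Z$, let $\cK_Z$ be the sheaf of rational top forms that are
regular on the smooth locus.

\begin{thm}[{Kempf's criterion, \cite[p.~50]{KKMS73}; see also
\cite[Theorem 5.10 and Lemma 5.12]{KM98}}]\label{thm:kempf}
Let $Z$ be a normal Cohen--Macaulay variety over an algebraically closed field of
characteristic $0$, and let $\pi:W\to Z$ be a resolution. Then $Z$ has rational
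singularities if and only if the inclusion $\pi_*\cK_W\subseteq\cK_Z$ is an
equality.
\end{thm}

In particular, if $\cK_Z$ is generated by a form $\sigma$, then $Z$ has rational
singularities exactly when $\sigma$ has no pole along any prime divisor of $W$.

\subsection{The order of the Jacobian}

Let $\varphi:X\to G$ be a morphism with $X$ smooth. For a chart $U\subseteq X$,
let $I_k(U)\subseteq\cO(U)$ be the ideal generated by the derivatives of order at
most $k$ of the coefficients of $\varphi^*\omega_G$. By Taylor's formula and the
Nullstellensatz,
\begin{equation}\label{eq:ideal}
\mu(\varphi|_U)\le k\quad\Longleftrightarrow\quad 1\in I_k(U).
\end{equation}

\begin{lem}\label{lem:mu}
The number $\mu(\varphi)$ is unchanged by extension of $K$. It is finite if
$\varphi$ is strongly dominant.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:ideal}. For the second we may assume that
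$K=\overline K$ and, as finitely many charts cover $X$, that $X=U$ is a chart.
The ascending chain of ideals $I_k(U)$ stabilizes. At a zero of its union, the
form $\varphi^*\omega_G$ would have zero Taylor series, and so would vanish on a
component of $U$. By generic smoothness this contradicts strong dominance. Hence
$1\in I_k(U)$ for some $k$.
\end{proof}

\section{Properties of convolutions of morphisms}\label{sec:conv}

In this section $K$ is algebraically closed. For $1\le i\le n$, let $U_i$ be an
irreducible chart with volume form $\omega_i:=\omega_{U_i}$, let
$\varphi_i:U_i\to G$ be a morphism, and let $J_i$ be a non-zero coefficient of
$\varphi_i^*\omega_G$. Thus
\begin{equation}\label{eq:minor}
\varphi_i^*\omega_G\wedge\eta_i=J_i\,\omega_i,
\end{equation}
where $\eta_i$ is, up to sign, the product of the complementary coordinate
differentials. Put $M:=U_1\times\cdots\times U_n$ and
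$\Phi:=\varphi_1*\cdots*\varphi_n:M\to G$.

\begin{prop}\label{prop:fiber}
Assume that $n\ge d+2$, and let $Z$ be the scheme-theoretic fiber of $\Phi$ over
a point of $G(K)$.
\begin{enumerate}
\item $\Phi$ is flat, and $Z$ is normal and Cohen--Macaulay. The common zeros of
$J_1,\ldots,J_n$ in $Z$ have codimension at least $2$.
\item There are units $u_i\in\cO(M)^\times$ and a generator $\sigma$ of $\cK_Z$
such that, for every $i$,
\begin{equation}\label{eq:sigma}
\sigma=\frac{1}{u_iJ_i}\;\eta_i\wedge\bigwedge_{j\ne i}\omega_j
\qquad\text{on }Z\cap\{J_i\ne0\}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Put $\beta_i:=\eta_i\wedge\bigwedge_{j\ne i}\omega_j$, a form on $M$. We claim
that
\begin{equation}\label{eq:wedge}
\Phi^*\omega_G\wedge\beta_i=u_iJ_i\;\omega_1\wedge\cdots\wedge\omega_n
\end{equation}
for a unit $u_i$. Wedging with $\beta_i$ kills every differential coming from a
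factor $U_j$ with $j\ne i$, so we may compute $\Phi^*\omega_G$ with these $x_j$
held fixed. Then $\Phi$ is the map $x_i\mapsto a\varphi_i(x_i)b$, where
$a=\prod_{j<i}\varphi_j(x_j)$ and $b=\prod_{j>i}\varphi_j(x_j)$. Pullback by
$g\mapsto agb$ multiplies $\omega_G$ by $\det\Ad(b)^{-1}$. So \eqref{eq:wedge}
follows from \eqref{eq:minor}, with $u_i=\pm\det\Ad(b)^{-1}$.

(1) By \eqref{eq:wedge}, $\Phi$ is smooth outside
$B:=\{J_1=\cdots=J_n=0\}$. This set is a product of $n$ proper closed subsets, so
it has codimension at least $n\ge d+2$ in $M$. Since $Z$ is locally cut out by
$d$ equations, each of its components has codimension at most $d$. Each component
therefore meets $M\smallsetminus B$, and so has codimension exactly $d$. It
follows that $\Phi$ is flat \cite[Theorem 23.1]{Mat86}, and that $Z$ is a local
complete intersection, hence Cohen--Macaulay. Moreover, $Z\smallsetminus B$ is
smooth and $Z\cap B$ has codimension at least $2$ in $Z$. By Serre's criterion
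\cite[Theorem 23.8]{Mat86}, $Z$ is normal.

(2) Let $x\in Z\smallsetminus B$ be a closed point. Choose a basis
$(\mathbf e,\mathbf w)$ of $T_xM$ in which $\mathbf w$ is a basis of
$T_xZ=\ker d_x\Phi$. If $J_i(x)\ne0$, evaluating \eqref{eq:wedge} on this basis
gives
\[
\frac{\beta_i(\mathbf w)}{u_i(x)J_i(x)}
=\frac{(\omega_1\wedge\cdots\wedge\omega_n)(\mathbf e,\mathbf w)}
{(\Phi^*\omega_G)(\mathbf e)}.
\]
The right-hand side is non-zero and independent of $i$. Hence the forms
\eqref{eq:sigma} glue to a nowhere vanishing top form $\sigma$ on
$Z\smallsetminus B$. Since $Z$ is normal and $Z\cap B$ has codimension at least
$2$, this form generates $\cK_Z$.
\end{proof}

\section{Main local estimate}\label{sec:estimate}

We keep $K$ algebraically closed. Let $W$ be a smooth irreducible variety and
$E\subset W$ a prime divisor. Write $v$ for the order along $E$ of a rational
function or top form, and fix a function $z$ with $v(z)=1$. A rational form on
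$W$ is \emph{logarithmic} if it can be written as
\[
\alpha+\frac{dz}{z}\wedge\alpha'
\]
with $\alpha$ and $\alpha'$ regular at the generic point of $E$. Three facts are
immediate:
\begin{itemize}
\item $df/f$ is logarithmic for every $f\in K(W)^\times$, since $f=z^ku$ with
$v(u)=0$ gives $df/f=du/u+k\,dz/z$.
\item A wedge product of logarithmic forms is logarithmic, since $dz\wedge dz=0$.
\item A logarithmic top form $\lambda$ has $v(\lambda)\ge-1$.
\end{itemize}

\begin{lem}\label{lem:key}
Let $W\to U$ be a dominant morphism to an irreducible chart, and let $m\ge1$.
Suppose that $J\in\cO(U)$ has a derivative of order at most $m$ which is a unit.
Then on $W$ we have $\omega_U=h\lambda$, where $\lambda$ is logarithmic and $h$
is a rational function with $v(h)\ge v(J)/m$.
\end{lem}

\begin{proof}
If $v(J)=0$, take $h=1$. Otherwise there is a sequence $J=f_0,f_1,\ldots,f_s$
with $1\le s\le m$, in which each term is a first partial derivative of the
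previous one and $f_s$ is a unit. No $f_k$ is zero on $U$, so by dominance none
is zero on $W$. Along the sequence, $v$ falls from $v(J)$ to $0$ in at most $m$
steps. Hence in some step, say from $f$ to $\partial_lf$, it falls by at least
$v(J)/m$. Take $h:=f/\partial_lf$. Since $df=\sum_k\partial_kf\,dt_k$, we have
\[
\omega_U=h\cdot dt_1\wedge\cdots\wedge dt_{l-1}\wedge\frac{df}{f}\wedge
dt_{l+1}\wedge\cdots\wedge dt_r.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The hypotheses survive extension of $K$, by Lemma~\ref{lem:mu}. Flatness,
reducedness and rational singularities all descend along such an extension, and
any given point of $G$ becomes the image of a rational point after one. So we may
assume that $K$ is algebraically closed and consider only fibers over $G(K)$.

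The assertion is local near a closed point $(x_1,\ldots,x_n)$ of
$X_1\times\cdots\times X_n$. Since $\mu(\varphi_i)\le m$, we can choose an
irreducible chart $U_i\ni x_i$ and a coefficient $J_i$ of $\varphi_i^*\omega_G$
having a derivative of order at most $m$ which is a unit on $U_i$. We are now in
the setting of Proposition~\ref{prop:fiber}, as $n\ge m+2\ge d+2$. Thus $\Phi$ is
flat, and each fiber $Z$ is normal, in particular reduced, and Cohen--Macaulay.
By Theorem~\ref{thm:kempf}, it remains to show that $v(\sigma)\ge0$, where $v$ is
the order along a prime divisor $E$ on a component $W$ of a resolution of $Z$.

The functions $J_1,\ldots,J_n$ are regular on $W$, and by
Proposition~\ref{prop:fiber}(1) they are not all identically zero there. Choose
$i$ so that
\[
e:=v(J_i)=\min_j v(J_j)<\infty.
\]
Then \eqref{eq:sigma} holds for this $i$ as an identity of rational forms on $W$.
If $e=0$, it shows at once that $v(\sigma)\ge0$.

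Suppose that $e>0$. Since $\sigma\ne0$ on $W$, each $\omega_j$ with $j\ne i$
pulls back to a non-zero form on $W$, so $W\to U_j$ is dominant. By
Lemma~\ref{lem:key}, $\omega_j=h_j\lambda_j$ with $\lambda_j$ logarithmic and
$v(h_j)\ge v(J_j)/m\ge e/m$. Hence
\[
\sigma=\frac{\prod_{j\ne i}h_j}{u_iJ_i}\cdot
\Big(\eta_i\wedge\bigwedge_{j\ne i}\lambda_j\Big).
\]
The form in parentheses is a logarithmic top form on $W$. As $n-1>m$, we get
\begin{equation}\label{eq:final}
v(\sigma)\ \ge\ (n-1)\frac{e}{m}-e-1\ >\ -1.
\end{equation}
Since $v(\sigma)$ is an integer, $v(\sigma)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:mu}, $m:=\max\{1,\dim G,\mu(\varphi)\}$ is finite. By
Theorem~\ref{thm:B}, $\varphi^{*n}$ is (FRS) for every $n\ge m+2$.
\end{proof}

\begin{example}\label{ex:fermat}
Let $\varphi(x)=x^{m+1}$ on the additive group, so that $\mu(\varphi)=m$. For
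$n\ge3$ the fiber $Z=\{x_1^{m+1}+\cdots+x_n^{m+1}=0\}$ is resolved by blowing up
the origin, and $\sigma$ is a constant multiple of
$x_1^{-m}\,dx_2\wedge\cdots\wedge dx_n$. Along the exceptional divisor, $e=m$ and
$v(\sigma)=n-m-2$, so the first inequality in \eqref{eq:final} is an equality.
For $n=m+1\ge3$ the form $\sigma$ has a pole, and for $n=m+1=2$ the fiber is not
normal. Thus $\varphi^{*(m+1)}$ is not (FRS).
\end{example}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{proof}
By Theorem~\ref{thm:B} and Lemma~\ref{lem:mu}, it suffices to show that $Y'$ is
constructible and that $\mu(\widetilde\varphi_y)$ is bounded on $Y'$. By
Noetherian induction we may assume that $Y$ is irreducible, with generic point
$\xi$, and we may replace $Y$ by any non-empty open subset.

The set of $y$ with $\widetilde X_y$ smooth is constructible
\cite[Section 9.9]{EGA}. So if $\widetilde X_\xi$ is not smooth, then
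$Y'=\emptyset$ after shrinking $Y$. Otherwise, cover $\widetilde X_\xi$ by
finitely many irreducible charts and spread them out. After shrinking $Y$, the
scheme $\widetilde X$ is smooth over $Y$ and is covered by finitely many open
sets $U$, each surjecting onto $Y$ and carrying functions that make every fiber
$U_y$ a chart.

If $\widetilde\varphi_\xi^*\omega_G$ is zero on some $U_\xi$, then after
shrinking $Y$ the form $\widetilde\varphi_y^*\omega_G$ is zero on $U_y$ for all
$y$, and again $Y'=\emptyset$. If not, then $\widetilde\varphi_\xi$ is smooth on
a dense open set, hence strongly dominant. By Lemma~\ref{lem:mu} and
\eqref{eq:ideal}, there is a $k$ with $1\in I_k(U_\xi)$ for every $U$. Clearing
denominators in these finitely many relations and shrinking $Y$, we get
$1\in I_k(U_y)$ for all $U$ and $y$. Then $\mu(\widetilde\varphi_y)\le k$ for all
$y$. In particular, each $\widetilde\varphi_y$ is smooth on a dense open set, so
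$Y'=Y$.
\end{proof}

\begin{thebibliography}{KKMS73}

\bibitem[AA16]{AA16}
A.~Aizenbud and N.~Avni,
\emph{Representation growth and rational singularities of the moduli space of
local systems}, Invent. Math. \textbf{204} (2016), 245--316.

\bibitem[CKM]{CKM}
R.~Cluckers, J.~Koll\'ar and M.~Musta\c{t}\u{a},
\emph{The log canonical threshold and rational singularities},
arXiv:2202.08425.

\bibitem[EGA]{EGA}
A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie},
Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[GH19]{GH19}
I.~Glazer and Y.~I.~Hendel,
\emph{On singularity properties of convolutions of algebraic morphisms},
Selecta Math. (N.S.) \textbf{25} (2019); arXiv:1801.02920.

\bibitem[GH21]{GH21}
I.~Glazer and Y.~I.~Hendel,
\emph{On singularity properties of convolutions of algebraic morphisms -- the
general case} (with an appendix joint with G.~Kozma),
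J. Lond. Math. Soc. (2) \textbf{103} (2021); arXiv:1811.09838.

\bibitem[GHS26]{GHS26}
I.~Glazer, Y.~I.~Hendel and S.~Sodin,
\emph{Integrability of pushforward measures by analytic maps},
Algebr. Geom. \textbf{13} (2026), 154--192; numbering as in arXiv:2202.12446.

\bibitem[KKMS73]{KKMS73}
G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat,
\emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem[Kol97]{Kol97}
J.~Koll\'ar, \emph{Singularities of pairs},
Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. 62, Part 1,
Amer. Math. Soc., 1997, 221--287.

\bibitem[Mat86]{Mat86}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Sko72]{Sko72}
H.~Skoda,
\emph{Sous-ensembles analytiques d'ordre fini ou infini dans $\mathbb C^n$},
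Bull. Soc. Math. France \textbf{100} (1972), 353--408.

\end{thebibliography}

\end{document}
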